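\documentclass[11pt,a4paper,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fnl}{f_{NL}}

\begin{document}

\title{Energy Cost of Primordial Non-Gaussianity in Non-de Sitter Background:\\ Coherent States and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least energy that an initial state of inflation must carry to produce a given bispectrum. The setting is the quadratic action, with exact modes of arbitrary Hankel index. Every state, pure or mixed, obeys a lower bound fixed by its late-time two-, three- and four-point functions. Conversely, for any shape with small nonlinearity we construct a pure homogeneous state which has exactly the prescribed power spectrum and bispectrum, and which attains the bound up to explicit errors uniform in the volume. The four-point function cannot be removed from the bound, since mixtures of coherent states give any bispectrum at arbitrarily small energy. As an application, a local $\fnl=5$ over three decades in scale, with exactly the Bunch-Davies power spectrum, costs about $10^{-3}$ of the kinetic energy of the inflaton. Thus the known limit $\fnl^{loc}\lesssim1$ for Bogoliubov states does not extend to general states.\\

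\textbf{Pacs}: 04.62.+v, 98.80.Cq
\end{abstract}

\maketitle

\section{Introduction}

Inflation accounts for the homogeneity of the universe and turns quantum fluctuations into the seeds of its structure \cite{guth,mukh}. The observed fluctuations have amplitude $\Delta^2\simeq2.1\times10^{-9}$ and spectral index $n_s\simeq0.965$ \cite{pl10}, and their local non-Gaussianity is $\fnl=-0.9\pm5.1$ \cite{pl9}. Single-field slow-roll inflation in the Bunch-Davies (BD) vacuum gives a much smaller $\fnl$ \cite{mald}. It is therefore important to know how much non-Gaussianity the initial state can supply without disturbing the background.

Several classes of states have been examined. For coherent states, Kundu found that the bispectrum keeps its BD value at first order in the interaction \cite{kun1,kun2}; see also \cite{ghosh,rag}. Yusofi, Mohsenzadeh and Tanhayi \cite{ymt} built coherent states over an asymptotic form of the non-de Sitter (non-dS) modes. They obtained a non-zero one-point function in the free theory, and estimated the resulting non-Gaussianity to be at most $10^{-24}$ at a Planckian initial time. Bogoliubov and number states can enhance the bispectrum generated by interactions \cite{ht,ap,ganc}, but for Bogoliubov states backreaction limits the local signal to $\fnl\lesssim1$ \cite{fgp,alp,kun2}.

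A general state can have a bispectrum with no interaction at all. Flauger, Green and Porto pointed this out and left the case for later study \cite{fgp}. For independent modes, Contaldi, Bean and Magueijo related the skewness to the three-particle amplitude \cite{cbm}. Agarwal et al.\ treated a cubic initial action perturbatively and estimated its backreaction through the cubic interactions \cite{ahtl}. Bahrami and Flanagan showed that the initial three-point function generically dominates the bispectrum, and estimated its order of magnitude \cite{bf}. To our knowledge, neither a bound valid for all states nor a state attaining such a bound has been given.

The purpose of this work is to give both. Suppose for the moment that the power spectrum has its BD value $P_0$, and associate with a bispectrum $B$ the energy density
\begin{equation}\label{rho3}
\rho_3=\frac{1}{24a^4}\int\frac{d^3k_1\,d^3k_2}{(2\pi)^6}\,(k_1+k_2+k_3)\,
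\frac{|B(\mathbf k_1,\mathbf k_2,\mathbf k_3)|^2}{P_0(k_1)P_0(k_2)P_0(k_3)},
\qquad \mathbf k_3=-\mathbf k_1-\mathbf k_2 .
\end{equation}
We show that the excitation energy density $\delta\rho$ satisfies
\begin{equation}\label{main}
\delta\rho\ge\frac{\rho_3}{1+t}\quad\text{for every state},\qquad
\delta\rho\le(1+8\eps)\rho_3\quad\text{for an explicit pure state}.
\end{equation}
Here $t$ is an average of the trispectrum, and $\eps\le1/20$ measures the nonlinearity ($\eps\sim10^{-3}$ for local $\fnl\sim5$). We also bound $t$ in the explicit state, so that the two inequalities meet for weak non-Gaussianity.

Three of our tools are borrowed. The lower bound is a many-mode version of moment bounds on the Fisher information \cite{jar,sn}. Quadratic maps of a Gaussian field are a standard way to simulate a bispectrum \cite{sz}. Estimating a Fisher information by Gaussian smoothing and integration by parts is familiar in probability theory \cite{nps}. The main new step is a map whose second and third moments are exact and whose Fisher information is nearly minimal, however large the volume is.

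Sec.~II introduces the modes and the spectra, and Sec.~III treats coherent states. The lower bound is derived in Sec.~IV and the states attaining it are built in Sec.~V. Sec.~VI applies the results to the local shape, and Sec.~VII contains the conclusions.

\section{Quantum Fluctuations of Exact non-dS Modes}

As in \cite{ymt}, we use the quadratic action of the comoving curvature perturbation,
\begin{equation}\label{act}
S=\frac12\int d\tau\,d^3x\;z^2\left[\R'^2-(\nabla\R)^2\right],\qquad
z=\frac{a\dot{\bar\phi}}{H}=z_*|\tau|^{1/2-\nu},
\end{equation}
where $\tau<0$ is the conformal time and $\nu>0$ is constant. Pure dS space corresponds to $\nu=3/2$, and $n_s=4-2\nu$.

\subsection{Mode Functions and Late-Time Limit}

We work in a periodic box of volume $\V$. Each pair of wave vectors $\pm\mathbf k\neq0$ gives two real orthonormal modes, a cosine and a sine. The index $i$ labels these real modes and $k_i$ is the wave number. The Mukhanov variable is
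\begin{equation}
z\R_i=u_{k_i}a_i+u^*_{k_i}a_i^\dagger,\qquad
u_k=\frac{i}{2}\sqrt{\pi|\tau|}\,H^{(1)}_\nu(k|\tau|),
\end{equation}
and the BD vacuum is annihilated by all $a_i$. Let
\begin{equation}\label{quad}
X_i=a_i+a_i^\dagger,\qquad \Pi_i=\frac{a_i-a_i^\dagger}{2i},\qquad
[X_i,\Pi_j]=i\delta_{ij},\qquad a_i^\dagger a_i=\frac{X_i^2}{4}+\Pi_i^2-\frac12 .
\end{equation}
In terms of Bessel functions,
\begin{equation}\label{exact}
\R_i(\tau)=-\frac{\sqrt\pi\,|\tau|^\nu}{2z_*}\Big[Y_\nu(k_i|\tau|)\,X_i+2J_\nu(k_i|\tau|)\,\Pi_i\Big].
\end{equation}
The second term is the decaying mode. As $\tau\to0$ one finds
\begin{equation}
\R_i\to\sqrt{P_0(k_i)}\,X_i,\qquad P_0(k)=\frac{4^{\nu-1}\Gamma(\nu)^2}{\pi z_*^2\,k^{2\nu}} .
\end{equation}
So the late-time statistics are those of the commuting operators $X_i$. In the vacuum these are independent standard Gaussians.

\subsection{Energy and Spectra of a General State}

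We measure backreaction by the usual expression \cite{ht,ahtl,fgp}
\begin{equation}\label{energy}
\delta\rho=\frac{E}{a^4\V},\qquad E=\sum_ik_in_i,\qquad n_i=\langle a_i^\dagger a_i\rangle .
\end{equation}
It omits terms suppressed by $1/|k\tau|$ inside the horizon. For the states used in our application we restore them in Sec.~V\,D.

Fix a band of observed modes $k_0\le k\le K$. From now on all indices run over this finite set; other modes can only add to $E$. We consider states with finite energy and finite fourth moments of the $X_i$. Averaging a state over translations preserves $E$ and replaces its correlators by their volume averages. We may therefore take the state to be homogeneous.

A translation by $\mathbf d$ rotates the two modes of a pair by the angle $\mathbf k\cdot\mathbf d$. This has three consequences, which we use repeatedly.
\begin{itemize}
\item[(i)] An invariant vector vanishes.
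\item[(ii)] An invariant matrix connects only modes of the same pair. If it is symmetric, it is diagonal, with equal entries on each pair.
\item[(iii)] An invariant tensor with three indices vanishes unless the three wave vectors, with suitable signs, form a closed triangle.
\end{itemize}

Thus $\langle X_i\rangle=0$ and $\langle X_iX_j\rangle=S_i\delta_{ij}$, and the power spectrum is $P=SP_0$. Define the normalized field and bispectrum by
\begin{equation}
y_i=\frac{X_i}{\sqrt{S_i}},\qquad b_{ijl}=\langle y_iy_jy_l\rangle,\qquad
c_i=\frac12\sum_{jl}b_{ijl}^2,\qquad U_i(y)=\frac12\sum_{jl}b_{ijl}\,y_jy_l .
\end{equation}
In the basis of plane waves, $b$ is $B/\sqrt{\V P(k_1)P(k_2)P(k_3)}$ on closed triangles. We have $\langle U_i\rangle=0$, $\langle y_iU_i\rangle=c_i$ and $\langle U_i^2\rangle=c_i+T_i$, where
\begin{equation}
T_i=\frac14\sum_{jlmn}b_{ijl}\,b_{imn}\,\langle y_jy_ly_my_n\rangle_{\rm conn}
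\end{equation}
is a contraction of the trispectrum. Put $t_i=(T_i-c_i^2)/c_i$, with $t_i=0$ if $c_i=0$. Then
\begin{equation}\label{tdef}
c_i(1+t_i)=\big\langle(U_i-c_iy_i)^2\big\rangle=\min_\alpha\big\langle(U_i-\alpha y_i)^2\big\rangle .
\end{equation}
For a long mode and the local shape, the subtracted term $c_i^2$ is the collapsed trispectrum that saturates the Suyama-Yamaguchi inequality \cite{sy}.

Finally, let
\begin{equation}\label{E23}
E_2=\sum_ik_i\frac{(S_i-1)^2}{4S_i},\qquad E_3=\sum_i\frac{k_ic_i}{4S_i},\qquad
t=\frac{1}{E_3}\sum_i\frac{k_ic_i}{4S_i}\,t_i .
\end{equation}
When $S_i=1$ one has $E_2=0$ and $E_3=\frac1{24}\sum_{ijl}(k_i+k_j+k_l)b_{ijl}^2$. Hence $E_3/(a^4\V)$ tends to (\ref{rho3}), restricted to the band, as $\V\to\infty$.

\section{Calculation of Spectra in Coherent States}

In a coherent state, $a_i|C\rangle=C_i|C\rangle$, equation (\ref{exact}) gives the one-point function
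\begin{equation}
\langle C|\R_i(\tau)|C\rangle=-\frac{\sqrt\pi\,|\tau|^\nu}{z_*}\Big[Y_\nu(k_i|\tau|)\,{\rm Re}\,C_i+J_\nu(k_i|\tau|)\,{\rm Im}\,C_i\Big]
\;\to\;2\sqrt{P_0}\;{\rm Re}\,C_i .
\end{equation}
With the phase convention of \cite{ymt}, the condition imposed there reads $C_i=e^{i\pi(2\nu-1)/4}\tilde C_i$ with $\tilde C_i$ real. It leaves a frozen mean of modulus $2\sqrt{P_0}\,|\tilde C_i\sin[\pi(2\nu-3)/4]|$. This is non-zero for $\nu$ slightly above $3/2$, as claimed in \cite{ymt}. However, it does not grow as $(k\tau)^{-2}$. That growth comes from using the large-argument expansion of the Hankel function at small argument.

The state $|C\rangle$ is a displaced vacuum, so all its connected correlators beyond the second vanish. The three-point function estimated in \cite{ymt} is thus a disconnected quantity.

A homogeneous mixture of coherent states can have a connected bispectrum. In such a mixture $X=g+\chi$, where $g$ is the vacuum Gaussian and $\chi=2\,{\rm Re}\,C$ is independent of it. Therefore
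\begin{equation}\label{mix}
S_i=1+\langle\chi_i^2\rangle,\qquad \langle X_iX_jX_l\rangle=\langle\chi_i\chi_j\chi_l\rangle,\qquad n_i\ge\tfrac14\langle\chi_i^2\rangle .
\end{equation}
If the power spectrum is exactly $P_0$, then $\chi=0$ and the bispectrum vanishes. To change the bispectrum alone, one has to go beyond coherent states and their mixtures.

\section{Lower Bound on the Energy of General States}

Our first result is the following. \emph{Every homogeneous state satisfies}
\begin{equation}\label{lower}
n_i\ge\frac{(S_i-1)^2}{4S_i}+\frac{c_i}{4S_i(1+t_i)}\quad\text{\emph{for each mode}},\qquad
E\ge E_2+\frac{E_3}{1+t}.
\end{equation}

The momentum conjugate to $y_i$ is $\sqrt{S_i}\,\Pi_i$. For a real quadratic polynomial $W(y)$, the uncertainty relation therefore reads
\begin{equation}\label{unc}
4S_i\langle\Pi_i^2\rangle\,\langle W^2\rangle\ge\big\langle\partial W/\partial y_i\big\rangle^2 ,
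\end{equation}
in pure and in mixed states. If $c_i=0$, take $W=y_i$, which gives $4S_i\langle\Pi_i^2\rangle\ge1$. If $c_i>0$, consider $W_i=c_iy_i-U_i$. It obeys
\begin{equation}
\langle y_iW_i\rangle=0,\qquad\langle W_i^2\rangle=c_i(1+t_i),\qquad
\big\langle\partial W_i/\partial y_i\big\rangle=c_i-\sum_lb_{iil}\langle y_l\rangle=c_i .
\end{equation}
The choice $W=W_i$ in (\ref{unc}) shows that $1+t_i>0$. The choice $W=y_i+W_i/(1+t_i)$ then gives
\begin{equation}
4S_i\langle\Pi_i^2\rangle\ge1+\frac{c_i}{1+t_i}.
\end{equation}
Since $n_i=S_i/4+\langle\Pi_i^2\rangle-1/2$, this is the first inequality in (\ref{lower}). The second follows by summing with weights $k_i$ and using the convexity of $1/(1+t)$.

\section{States of Nearly Minimal Energy over the non-dS Modes}

Formally, multiplying the vacuum wave function by $1+\frac1{12}\sum b_{ijl}X_iX_jX_l$ produces the bispectrum $b$ at the energy $E_3$. But the correction has squared norm $\frac1{24}\sum b_{ijl}^2$, which grows with $\V$, so this argument fails in a large volume. We need a construction that is controlled mode by mode.

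Let $S_i>0$ be any spectrum, equal on the two modes of each pair, and let $b$ be any symmetric invariant tensor. Define
\begin{equation}\label{eps}
\eps^2=\max_i\;\frac12\sum_{j,l:\ \min(k_j,k_l)\le k_i}b_{ijl}^2,\qquad
\bar c_i=\max_{m:\ k_m\ge k_i/2}c_m,\qquad D=\frac{\max_i S_i}{\min_i S_i}.
\end{equation}
Triangles in which $i$ is strictly the shortest side do not enter the sum in $\eps$. This matters for the local shape, where $c_i$ can be large for long modes while $\eps$ is small.

Our second result is the following. \emph{If $\eps\le1/20$, there is a pure homogeneous state, with the modes outside the band in the vacuum, which has exactly the spectrum $S_i$ and exactly the bispectrum $b$, and which satisfies}
\begin{equation}\label{upper}
E\le E_2+(1+8D\eps)E_3,\qquad t_i\le\eps\,(6+10\,\bar c_i).
\end{equation}
For $\eps=0$ we have $b=0$, and a real Gaussian wave function suffices. We assume $\eps>0$ below.

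\subsection{Construction of the State}

Order the pairs $\pm\mathbf k$ by increasing wave number, breaking ties arbitrarily. Write $j\prec i$ if the pair of $j$ comes before the pair of $i$. Every non-zero $b_{ijl}$ has exactly one index that comes strictly last. Indeed, by (iii), if two indices belong to the same pair then the third has twice their wave number.

Set $q_{ijl}=b_{ijl}$ if $j,l\prec i$, and $q_{ijl}=0$ otherwise. The tensor $q$ is invariant and symmetric in its last two indices, and
\begin{equation}\label{split}
b_{ijl}=q_{ijl}+q_{jil}+q_{lij}.
\end{equation}
By (ii), there are numbers $r_i,p_j\ge0$ such that
\begin{equation}\label{orth}
\sum_{jl}q_{ijl}\,q_{i'jl}=2r_i\delta_{ii'},\qquad
\sum_{il}q_{ijl}\,q_{ij'l}=p_j\delta_{jj'},\qquad c_j=r_j+p_j .
\end{equation}
Let $\theta_{jl}$ be $1$ if $l\prec j$, $\frac12$ if $j$ and $l$ are in the same pair, and $0$ if $j\prec l$. Put $d_j=\sum_{il}\theta_{jl}^2q_{ijl}^2$. The sums $r_j$ and $d_j$ count disjoint sets of triangles, in all of which some other side is no longer than $k_j$. Hence
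\begin{equation}\label{rd}
r_j+d_j\le\eps^2 .
\end{equation}

Take three independent standard Gaussian vectors $g,\tilde g,h$, and denote their average by $\Ex$. With $Q_i(g)=\frac12\sum_{jl}q_{ijl}g_jg_l$, define
\begin{equation}\label{map}
y_i=\sigma g_i+F_i+s_ih_i,\qquad F_i=\lambda\big[Q_i(g)-Q_i(\tilde g)\big],
\end{equation}
where
\begin{equation}\label{par}
\sigma^2=1-2\eps,\qquad\lambda=\sigma^{-2},\qquad
s_i^2=2\eps-2\lambda^2r_i\ge2\eps(1-\lambda^2\eps)>0 .
\end{equation}
The term $Q_i(g)$ displaces each mode, as in a coherent state, but by an amount set by the fluctuations of longer modes. The field $\tilde g$ will cancel the loop correction to the bispectrum. The field $h$ makes the probability density $\varrho(y)$ smooth and positive.

Our state is the real wave function
\begin{equation}\label{psi}
\psi(X)=\Big(\prod_iS_i\Big)^{-1/4}\sqrt{\varrho(y)},\qquad y_i=X_i/\sqrt{S_i}.
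\end{equation}
It is normalized and homogeneous, and its late-time statistics are those of (\ref{map}).

\subsection{Calculation of Two- and Three-Point Functions}

By (i) we have $\Ex Q_i=\frac12\sum_jq_{ijj}=0$, and by (\ref{orth}) we have $\Ex F_iF_j=2\lambda^2r_i\delta_{ij}$. Thus
\begin{equation}
\Ex\,y_iy_j=(\sigma^2+2\lambda^2r_i+s_i^2)\,\delta_{ij}=\delta_{ij}.
\end{equation}
In the third moment, the terms of odd degree in the Gaussian fields vanish, and so do the terms $\Ex F_ih_jh_l$. The loop $\Ex F_iF_jF_l$ vanishes because $F$ changes sign under $g\leftrightarrow\tilde g$. What remains is
\begin{equation}
\Ex\,y_iy_jy_l=\sigma^2\lambda\,(q_{ijl}+q_{jil}+q_{lij})=b_{ijl}.
\end{equation}
Both spectra are therefore exactly the prescribed ones.

\subsection{Calculation of the Energy}

Let $\xi_i=-\partial\ln\varrho/\partial y_i$, and let $I_i=\Ex\,\xi_i^2$ be the Fisher information. From (\ref{psi}) we get $\langle\Pi_i^2\rangle=I_i/4S_i$, so
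\begin{equation}\label{nI}
n_i=\frac{(S_i-1)^2}{4S_i}+\frac{I_i-1}{4S_i}.
\end{equation}
For a smooth function $\Phi(y)$ of compact support, write $\Phi_m=\partial\Phi/\partial y_m$. Then $\Ex\,\xi_i\Phi=\Ex\,\Phi_i$. We shall find a polynomial $Z_i(g,\tilde g,h)$ such that
\begin{equation}\label{Zdef}
\Ex\,[\Phi_i-y_i\Phi]=\Ex\,[Z_i\Phi]\qquad\text{for all }\Phi .
\end{equation}
This identifies $\xi_i-y_i$ with the conditional average of $Z_i$ at fixed $y$. Since $\Ex\,\xi_iy_i=1$, it implies
\begin{equation}\label{IZ}
I_i-1=\Ex(\xi_i-y_i)^2\le\Ex Z_i^2 .
\end{equation}

Introduce the random matrices
\begin{equation}
L_{ij}=\sum_lq_{ijl}\,g_l,\qquad\tilde L_{ij}=\sum_lq_{ijl}\,\tilde g_l,\qquad
\tilde M_{ij}=\sum_l\theta_{jl}\,q_{ijl}\,\tilde g_l .
\end{equation}
Then $\partial y/\partial g=\sigma+\lambda L$ and $\partial y/\partial\tilde g=-\lambda\tilde L$. Because $\theta_{jl}+\theta_{lj}=1$, we also have $Q_i(\tilde g)=\sum_j\tilde g_j\tilde M_{ij}$. Gaussian integration by parts gives
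\begin{align}
\Ex\big[(\sigma g_i+s_ih_i)\Phi\big]&=(1-2\lambda^2r_i)\,\Ex\,\Phi_i+\sigma\lambda\sum_m\Ex\,L_{mi}\Phi_m,\label{ibp1}\\
\sum_j\Ex\big[g_jL_{ji}\Phi\big]&=\sigma\sum_m\Ex\,L_{mi}\Phi_m+\lambda\sum_m\Ex\,(L^2)_{mi}\Phi_m,\label{ibp2}\\
\Ex\big[Q_i(\tilde g)\Phi\big]&=-\lambda\sum_m\Ex\,(\tilde L\tilde M^T)_{mi}\Phi_m .\label{ibp3}
\end{align}
No trace terms appear, since $q_{jij}=0$ and $\sum_jq_{ijj}=0$.

We use (\ref{ibp2}) to eliminate the last term of (\ref{ibp1}). By (\ref{split}), $Q_i(g)+\sum_jg_jL_{ji}=U_i(g)$. The three identities then combine into
\begin{equation}
\Ex\,[\Phi_i-y_i\Phi]=-\lambda\,\Ex\,[U_i(g)\Phi]+\lambda^2\sum_m\Ex\,w_{mi}\Phi_m,\qquad
w_{mi}=2r_i\delta_{mi}+(L^2)_{mi}-(\tilde L\tilde M^T)_{mi}.
\end{equation}
The matrix $w$ does not depend on $h$. One more integration by parts, in $h$, gives (\ref{Zdef}) with
\begin{equation}\label{Z}
Z_i=-\lambda U_i(g)+\lambda^2\sum_m\frac{w_{mi}h_m}{s_m},\qquad
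\Ex Z_i^2=\lambda^2c_i+\lambda^4\sum_m\frac{\Ex\,w_{mi}^2}{s_m^2}.
\end{equation}

It remains to estimate $w$. The invariant matrix $\Ex(L^2)_{mi}=\sum_{jl}q_{mjl}q_{jil}$ can be non-zero only for $i\prec m$, so it vanishes by (ii). Also $\Ex(\tilde L\tilde M^T)_{mi}=r_i\delta_{mi}$. Hence $\Ex\,w_{mi}=r_i\delta_{mi}$.

The variance of a quadratic form $\sum A_{ln}g_lg_n$ is at most $2\sum A_{ln}^2$. Summing over $m$ and $l$ with the second relation in (\ref{orth}), we find
\begin{align}
\sum_{mi}k_i\,{\rm Var}\,(L^2)_{mi}&\le2\sum_{miln}k_i\Big(\sum_jq_{mjl}q_{jin}\Big)^2
=2\sum_jp_j\sum_{in}k_i\,q_{jin}^2\le4\sum_jk_jp_jr_j,\\
\sum_{mi}k_i\,{\rm Var}\,(\tilde L\tilde M^T)_{mi}&\le2\sum_jp_j\sum_{in}k_i\,\theta_{jn}^2q_{ijn}^2\le4\sum_jk_jp_jd_j .
\end{align}
In the first line $k_i\le k_j$. In the second line $k_n\le k_j$, so the triangle inequality gives $k_i\le2k_j$. The two quadratic forms are independent, and (\ref{rd}) yields
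\begin{equation}\label{wbound}
\sum_{mi}k_i\,\Ex\,w_{mi}^2\le\sum_jk_j\big[r_j^2+4p_j(r_j+d_j)\big]\le4\eps^2\sum_jk_jc_j .
\end{equation}

Combining (\ref{par}), (\ref{nI}), (\ref{IZ}), (\ref{Z}) and (\ref{wbound}), we obtain
\begin{equation}
E-E_2\le\left[\lambda^2+\frac{2\lambda^4D\eps}{1-\lambda^2\eps}\right]E_3 .
\end{equation}
Both $(\lambda^2-1)/\eps$ and $2\lambda^4/(1-\lambda^2\eps)$ increase with $\eps$. At $\eps=1/20$ they are below $4.7$ and $3.25$, respectively. Since $D\ge1$, the first inequality in (\ref{upper}) follows.

\subsection{Energy Density at Arbitrary Times}

For $S_i=1$, the terms omitted from (\ref{energy}) are easily restored. As $\psi$ is real, $\langle X_i\Pi_i+\Pi_iX_i\rangle=0$, and $\langle\Pi_i^2\rangle$ exceeds its vacuum value by $n_i$. Inserting (\ref{exact}) in the Hamiltonian $\frac12z^2\sum_i(\R_i'^2+k_i^2\R_i^2)$, we find the exact excess energy density
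\begin{equation}\label{rhoex}
\frac{1}{a^4\V}\sum_ik_in_i\,\frac{\pi x_i}{2}\Big[J_\nu(x_i)^2+J_{\nu-1}(x_i)^2\Big],\qquad x_i=k_i|\tau| .
\end{equation}
The factor multiplying $k_in_i$ tends to one inside the horizon. For $\nu=3/2$ it equals $\sin^2x+(\cos x-x^{-1}\sin x)^2$, which is below $2$ for all $x$. So these states hide no large energy in the omitted terms.

\subsection{Calculation of the Four-Point Function}

By (\ref{tdef}), $c_i(1+t_i)$ is at most $\Ex\,(U_i(y)-\lambda p_iy_i)^2$. With $G_i=\sigma g_i+s_ih_i$,
\begin{equation}\label{dec}
U_i(y)-\lambda p_iy_i=U_i(G)+\sum_{jl}b_{ijl}G_jF_l+U_i(F)-\lambda p_i(G_i+F_i).
\end{equation}
The $G_j$ are orthogonal with variance at most $1$, and the $F_j$ are orthogonal with variance at most $2\lambda^2\eps^2$. We split (\ref{dec}) into Wick polynomials of fixed degree, which are mutually orthogonal \cite{janson}. The part of degree zero vanishes by (i). Note that $p_i\le c_i\le\bar c_i$.

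\emph{Degree one.} Contracting $G_j$ with $F_l$ gives $\sigma\lambda\sum_mN_{im}g_m$, where $N_{im}=\sum_{jl}b_{ijl}q_{ljm}$. By (ii), $m$ must be in the pair of $i$. Then $l$ comes last, so $b_{ijl}=q_{lij}$ and $N_{im}=p_i\delta_{im}$. The part of degree one in (\ref{dec}) is thus $-\lambda p_is_ih_i$. Its squared norm is at most $2\lambda^2\eps\,c_i\bar c_i$.

\emph{Degree two.} This part is
\begin{equation}\label{deg2}
U_i(G)+\frac{\lambda^2}{2}\sum_{mn}\Lambda_{imn}\big(:\!g_mg_n\!:+:\!\tilde g_m\tilde g_n\!:\big)-\lambda p_iF_i,\qquad
\Lambda_{imn}=\sum_{jle}b_{ijl}\,q_{jem}\,q_{len}.
\end{equation}
The tensor $\Lambda$ is symmetric in $m,n$. By (iii), it vanishes unless $k_m$ or $k_n$ is at least $k_i/2$. For different $m$, the vectors with components $q_{jem}$ are orthogonal and have squared norms $p_m$. Bessel's inequality and (\ref{orth}) therefore give
\begin{equation}
\sum_{mn}\Lambda_{imn}^2\le2\bar c_i\sum_{jen}\Big(\sum_lb_{ijl}q_{len}\Big)^2
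=4\bar c_i\sum_{jl}b_{ijl}^2r_l\le8\eps^2c_i\bar c_i .
\end{equation}
The three terms of (\ref{deg2}) have norms at most $\sqrt{c_i}$, $\lambda^2\eps\sqrt{8c_i\bar c_i}$ and $\lambda^2\eps\sqrt{2c_i\bar c_i}$. The squared norm of their sum is at most $c_i(1+3\lambda^2\eps\sqrt{2\bar c_i})^2$.

\emph{Degrees three and four.} Let $A_j$ and $A'_l$ be orthogonal families of Wick polynomials of degrees $m$ and $n$. The part of degree $m+n$ in $\sum\beta_{jl}A_jA'_l$ has squared norm at most $\binom{m+n}{m}\sum\beta_{jl}^2\|A_j\|^2\|A'_l\|^2$, because symmetrizing a kernel cannot increase its norm. This gives $12\lambda^2\eps^2c_i$ for degree three and $12\lambda^4\eps^4c_i$ for degree four.

Adding the four contributions, we get
\begin{equation}
t_i\le6\sqrt2\,\lambda^2\eps\sqrt{\bar c_i}+(2\lambda^2+18\lambda^4\eps)\,\eps\,\bar c_i+12\lambda^2\eps^2(1+\lambda^2\eps^2).
\end{equation}
We now use $2\sqrt{\bar c_i}\le1+\bar c_i$, $\eps\le1/20$ and $\lambda^2\le100/81$. The right-hand side is then at most $\eps(6+10\bar c_i)$, which completes the proof of (\ref{upper}).

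\subsection{Minimal Energy and the Role of the Trispectrum}

Let $\eta$ be the average of $\bar c_i$ with the weights that define $t$ in (\ref{E23}), and put $t_*=\eps(6+10\eta)$. Let $E_{\min}$ be the infimum of the energy over all homogeneous states with the given $S_i$ and $b$ and with $t\le t_*$. For $\eps\le1/20$, equations (\ref{lower}) and (\ref{upper}) give
\begin{equation}\label{two}
\frac{E_3}{1+t_*}\le E_{\min}-E_2\le(1+8D\eps)E_3 .
\end{equation}
Reducing the amplitude of any fixed shape sends $\eps$ and $\eta$ to zero. Hence both the coefficient $1/24$ and the weight $k_1+k_2+k_3$ in (\ref{rho3}) are optimal.

Some restriction on the trispectrum is unavoidable. Given any $b$, choose $N$ so large that $b/N^3$ has $\eps\le1/20$, and let $y$ be the field (\ref{map}) for that tensor. With probability $\omega$, prepare the coherent state $C=\frac12\omega^{-1/3}Ny$, where $y$ is drawn at random. Otherwise prepare the vacuum. For this mixture, as in (\ref{mix}),
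\begin{equation}
\langle X_iX_jX_l\rangle=b_{ijl},\qquad S_i-1=4n_i=\omega^{1/3}N^2 .
\end{equation}
As $\omega\to0$ the bispectrum stays fixed, while the energy and the change in the power spectrum tend to zero. So no bound on the bispectrum in terms of the energy alone can exist. The fourth moments are $O(\omega^{-1/3})$, and $E(1+t)$ stays bounded. The decrease as $1/t$ in (\ref{lower}) is therefore also correct, up to a factor depending on $b$.

\section{Local Non-Gaussianity with the Vacuum Power Spectrum}

Take $S_i=1$ and $B=\frac65\fnl[P_0(k_1)P_0(k_2)+\text{2 permutations}]$ in the band, with $3/2\le\nu\le1.53$ and $\V\to\infty$. Write
\begin{equation}
\Delta^2(k)=\frac{k^3P_0(k)}{2\pi^2},\qquad\A=\int_{k_0}^K\frac{dk}{k}\,\Delta^2(k).
\end{equation}
For $k_1\ge k_2\ge k_3$,
\begin{equation}\label{locb}
\frac{B}{\sqrt{P_0(k_1)P_0(k_2)P_0(k_3)}}=\frac65\fnl\sqrt{P_0(k_3)}
\left[\Big(\frac{k_1}{k_2}\Big)^{\nu}+\Big(\frac{k_2}{k_1}\Big)^{\nu}+\Big(\frac{k_3^2}{k_1k_2}\Big)^{\nu}\right].
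\end{equation}
The bracket is $2+O(k_3/k_1)$. The measure in (\ref{rho3}) is $k_1k_2k_3\,dk_1dk_2dk_3/8\pi^4$, there are six orderings of the sides, and for $k_3\le k_1/2$ the side $k_2$ ranges over an interval of length $k_3$. It follows that
\begin{equation}\label{rholoc}
\rho_3=\frac{9}{50\pi^2}\,\fnl^2\,\frac{K^4}{a^4}\Big[\A+O\big(\Delta^2(K)\big)\Big].
\end{equation}

At the initial time, with scale factor $a_0$, let $\kappa=\delta\rho/(\frac12\dot{\bar\phi}^2)$. Define $\Delta_0^2=H^4/4\pi^2\dot{\bar\phi}^2$ at that time; to leading order in slow roll it equals $\Delta^2(a_0H)$. For a wide band we may neglect the error term in (\ref{rholoc}), and (\ref{lower}) becomes
\begin{equation}\label{fmax}
|\fnl|\le\frac56\,\frac{\sqrt{\kappa(1+t)}}{\Delta_0\sqrt{\A}}\left(\frac{a_0H}{K}\right)^2 .
\end{equation}
By (\ref{two}), this limit is attained when $\eps$ and $\eps\eta$ are small. If $M=K/a_0$ is the highest excited physical momentum, the attainable non-Gaussianity scales as $(H/M)^2$, with a coefficient of order $1/\Delta^2$. This replaces the estimate $(H/M_{Pl})^6$ of \cite{ymt}.

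As an example, take $\nu=3/2$, $\Delta^2=2.1\times10^{-9}$, $k_0=a_0H$ and $K=10^3k_0$. For small $t$, equation (\ref{fmax}) gives $|\fnl|\lesssim150\sqrt\kappa$. Thus $\fnl=5$ costs $\kappa\simeq1.1\times10^{-3}$, and $\kappa=10^{-2}$ allows $\fnl\simeq15$. In the same approximation, the long modes have $c(k)\simeq\frac16(\frac{12}5\fnl)^2\Delta^2(K/k)^3$, and
\begin{equation}
\eps\simeq\frac{12}5|\fnl|\sqrt\A,\qquad
\eta\simeq\frac29\Big(\frac{12}5\fnl\Big)^2\frac{\Delta^2\,(K/k_0)^2}{\ln(K/k_0)} .
\end{equation}
For $\fnl=5$ these are $\eps\simeq1.4\times10^{-3}$ and $\eta\simeq10^{-2}$. The two sides of (\ref{two}) then differ by about two per cent.

The existence of such a state does not rest on the wide-band approximation. Since $k_1\le2k_2$, the bracket in (\ref{locb}) is at most $2^\nu+2^{-\nu}+1<4.25$. Also $k_1+k_2+k_3\le3k_1$ gives $E_3\le\frac34\sum_ik_ir_i$. Hence
\begin{equation}
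\eps\le5.1\,|\fnl|\sqrt\A,\qquad
\kappa\le\frac34(1+8\eps)\,\eps^2\Delta_0^2\left(\frac{K}{a_0H}\right)^4 .
\end{equation}
For the example with $\fnl=5$, these cruder inequalities guarantee $\eps<3.1\times10^{-3}$ and $\kappa<0.016$. Using the exact energy density (\ref{rhoex}) can at most double the latter number.

\section{Conclusions}

We have determined the energy cost of a primordial bispectrum in the free theory, for any Hankel index and any shape. The inequality (\ref{lower}) holds for pure and mixed states of any amplitude. The states (\ref{psi}) attain it for weak non-Gaussianity, with exact two- and three-point functions and with constants independent of the volume. A single coherent state has no connected bispectrum, and a mixture of coherent states cannot have one without changing the power spectrum. A displacement that depends on the longer modes avoids both obstructions.

Within the quadratic action, this answers the question on general initial states raised in \cite{fgp}. Small backreaction and a vacuum power spectrum are compatible with a local $\fnl$ at the present observational limit over three decades in scale. The attainable amplitude falls as $e^{-2\Delta N}$ if the state is prepared $\Delta N$ e-folds earlier, so such a signal requires that the observed modes leave the horizon soon after the preparation.

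We have not included interactions, and we have not proposed a mechanism that prepares the states. The lower bound refers to the energy (\ref{energy}), and the matching upper bound needs $\eps\le1/20$. Natural next steps are to find the cost of a prescribed trispectrum and to compute the corrections from the cubic action.

\end{document}
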